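\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\begin{frontmatter}

\title{Drift Orbits Across Resonances Along Normally Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for diffusion in a priori chaotic symplectic maps with any number of actions. It asks that certain Melnikov vectors span the action space, and involves no sign, return or twist condition. When the unperturbed map is a product, every path of actions is followed in the optimal time $O(1/\eps)$, through resonances of any multiplicity. We apply the criterion to the generalized standard map, for which Capi\'nski, Gonzalez, Marco and Mireles James proved drift at the parameter $\alpha=4$ inside two bounded intervals of actions. For every $|\alpha|\ge 63/64$ we obtain orbits which visit any infinite sequence of real actions at a speed of order $\eps$. This statement is false at $\alpha=0.9716$.
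\end{abstract}

\end{frontmatter}

\section{Introduction}

The actions of an integrable Hamiltonian system are constant, and it is a classical problem to decide how far and how fast they can move after a perturbation of size $\eps$. Under suitable hypotheses KAM theory confines many orbits forever, and Nekhoroshev theory confines all of them for a very long time. Arnold \cite{Ar} showed by an example that a drift of order one can nevertheless occur for arbitrarily small perturbations. His orbits make repeated homoclinic excursions from a normally hyperbolic invariant manifold. When such a manifold is present for $\eps=0$, the system is called \emph{a priori} unstable if its stable and unstable manifolds coincide, and \emph{a priori} chaotic if they meet transversally. We consider the second class.

Our main example is the generalized standard map $f_\eps(x,y,\theta,I)=(x',y',\theta',I')$, where
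\begin{equation}\label{eq:example}
\begin{aligned}
y'&=y+\alpha\sin x+\eps\cos x\sin\theta, &\qquad x'&=x+y',\\
I'&=I+\eps\sin x\cos\theta, & \theta'&=\theta+I'.
\end{aligned}
\end{equation}
Capi\'nski, Gonzalez, Marco and Mireles James \cite{CGMM} developed a method for proving diffusion in systems of this kind with one action. They require strips in the invariant manifold on which a homoclinic sum has a definite sign, and to which the unperturbed pseudo-orbits return. They conclude that any finite sequence of actions is shadowed with an error $O(\eps)$, with no bound on the time. For \eqref{eq:example} with $\alpha=4$ they validated such strips by computer over $[\frac15,\pi-\frac1{10}]$ and over $[\pi+\frac1{10},2\pi-\frac15]$. They point out that their method does not cross the gaps at the resonances $I=0$ and $I=\pi$.

We replace the strips by the condition that certain Melnikov vectors span the action space. We also assume that the perturbation has zero mean and that almost every action is nonresonant. The results are as follows.
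\begin{itemize}
\item In the setting of \cite{CGMM}, but with any number of actions, every finite sequence of actions is shadowed (Theorem \ref{th:main}). At nonresonant actions the spanning condition is necessary for a drift of first order (Proposition \ref{prop:necessary}).
\item If the unperturbed map is a product, every path of actions is followed on a prescribed schedule, at a speed of order $\eps$ (Theorem \ref{th:speed}). With one action and a weak twist this can be done for infinite time (Theorem \ref{th:infinite}).
\item For \eqref{eq:example} with any $|\alpha|\ge63/64$ there are no gaps. Every infinite sequence of real actions is shadowed at a speed of order $\eps$, and in particular there are orbits whose action grows linearly (Theorem \ref{th:example}). For $|\alpha|\ge 9/10$ this holds if and only if the standard map has no rotational invariant circle.
\end{itemize}
The threshold for $\eps$ is not explicit, and we obtain no time estimate outside the product case.

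Several earlier results are close to ours. Drift in a priori chaotic maps was studied through iterated function systems by Moeckel \cite{Moe}, Le Calvez \cite{LeC} and Gelfreich and Turaev \cite{GT17}. Gidea, de la Llave and Seara \cite{GLS} proved a general shadowing theorem for scattering maps. Nassiri and Pujals \cite{NP} constructed large transitive sets for perturbations of products, and Paradela \cite{Par} obtained mixing laminations for typical analytic perturbations, in any dimension. He uses control theory, and reports related work in progress by the authors of \cite{GLS}. The main theorems of these papers do not bound the drift time. Theorem \ref{th:main} is of the same qualitative kind, and the main novelty of the present paper lies in the other three theorems.

As for time estimates, Capi\'nski and Gidea \cite{CG1,CG2} obtain the time $O(1/\eps)$ and an explicit range of $\eps$ for a single action. They need sequences of windows along which the action changes with a definite sign. For generic a priori unstable systems with a nondegenerate frequency map, Treschev \cite{Tre} and Davletshin and Treschev \cite{DT} follow curves at the optimal speed $\eps/|\log\eps|$. They go around multiple strong resonances and cross simple ones by a pendulum approximation.

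We do not analyse the resonances at all. The next homoclinic excursion is chosen at random, with probabilities that depend on the angles and are arranged so that Lebesgue measure is almost preserved. The random orbit is then unlikely to spend much time near any null set of actions, and averaging applies. Discarding resonances by a volume estimate is the idea behind the averaging theorem of Anosov and Kasuga \cite{An,Ka}. Gaining energy by switching between hyperbolic orbits is familiar from Gelfreich and Turaev \cite{GT08}.

Section \ref{sec:prel} collects the facts we need about invariant manifolds, scattering maps and laminations. Section \ref{sec:main} contains the general theorems, and Section \ref{sec:example} treats \eqref{eq:example}. Two lemmas are proved in the Appendices.

\section{Preliminaries}\label{sec:prel}

We write $\T=\R/2\pi\Z$, and $d\theta$ for the normalized Haar measure on $\T^n$. A vector $\nu$ is \emph{nonresonant} if $k\cdot\nu\notin2\pi\Z$ for all $k\in\Z^n\setminus\{0\}$. A \emph{code} is a sequence $\ba=(a_j)_{j\in\Z}$ in a finite alphabet, and $(S\ba)_j=a_{j+1}$. The constants in $O(\cdot)$ never depend on $\eps$, the point or the code.

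\subsection{Normally hyperbolic invariant manifolds}\label{sec:nhim}

Let $X$ be $\R^{2d}$ or $\T^{2d}$. Let $f_\eps$ be a smooth family of diffeomorphisms of $X\times\T^n\times\T^n$, with coordinates $(w,\theta,I)$, which preserve the sum of the standard symplectic form on $X$ and $dI\wedge d\theta$. We write $z=(\theta,I)$, and often lift the actions, so that $z\in\cZ:=\T^n\times\R^n$. As in \cite{CGMM}, we assume that $\pi_If_0=\pi_I$ and that $\Lambda_0=\{w=0\}$ is a normally hyperbolic invariant manifold for $f_0$.

A symplectic map which preserves the actions commutes with the translations of $\theta$. Hence
\[
f_0(w,\theta,I)=\big(F_I(w),\theta+\tau(w,I),I\big),
\]
and the origin is a hyperbolic fixed point of each $F_I$. On $\Lambda_0$ the map is
\[
R(\theta,I)=(\theta+\nu(I),I),\qquad \nu(I)=\tau(0,I).
\]
We say that $f_0$ is a \emph{product} if $f_0(w,z)=(F(w),R(z))$. We put
\[
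G=\partial_\eps|_{\eps=0}\,\pi_If_\eps,\qquad G(z):=G(0,z).
\]
The derivatives of $R^j$ grow polynomially in $j$. So for any $r$ and all small $\eps$ the manifold $\Lambda_0$ persists as a $C^r$ symplectic manifold $\Lambda_\eps$ \cite{HPS}. It is a graph over $\Lambda_0$, and we use $z$ as a coordinate on it.

\subsection{Shadowing of scattering maps}

By a \emph{channel} we mean a set $\Gamma=\{(w(I),\theta,I):\theta\in\T^n,\ I\in B_\Gamma\}$, where $B_\Gamma$ is open and $w(I)$ is a transversal homoclinic point of $F_I$ which depends smoothly on $I$. By the form of $f_0$, the homoclinic channels of \cite{CGMM} are locally of this type.

For $z\in\T^n\times B_\Gamma$ let $x\in\Gamma$ be the point on the unstable fibre of $z$. The scattering map sends $z$ to the base point $\sigma^\Gamma(z)$ of the stable fibre through $x$. It has the form $\sigma^\Gamma(\theta,I)=(\theta+\Delta(I),I)$. On compact subsets of its domain it continues to a scattering map $\sigma^\Gamma_\eps$ of $\Lambda_\eps$, and both $\sigma_\eps^\Gamma$ and $f_\eps|_{\Lambda_\eps}$ are $C^2$ jointly in $(z,\eps)$ \cite{DLS}. Moreover $\pi_I\sigma_\eps^\Gamma(z)=I+\eps\cM^\Gamma(z)+O(\eps^2)$, where
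\begin{equation}\label{eq:melnikov}
\cM^\Gamma(z)=\sum_{j<0}\big[G(f_0^jx)-G(R^jz)\big]+\sum_{j\ge0}\big[G(f_0^jx)-G(R^j\sigma^\Gamma z)\big].
\end{equation}
To see this, telescope the increments of $I$ along the perturbed homoclinic orbit and its two asymptotic orbits, divide by $\eps$, and use dominated convergence.

We use the following theorem of \cite{GLS}, in the form given in \cite[Section 2.2]{CGMM}.

\begin{theorem}\label{th:GLS}
Let $\Lambda$ be a compact, symplectic, normally hyperbolic invariant manifold of a smooth symplectic map $f$, with scattering maps $\sigma_1,\dots,\sigma_L$. Let $x_{i+1}=f^{m_i}\circ\sigma_{l_i}(x_i)$, with $m_i\ge1$, be a finite sequence in $\Lambda$. For every $\delta>0$ some orbit of $f$ passes successively within $\delta$ of $x_0,x_1,\dots$.
\end{theorem}

\subsection{Invariant laminations for products}\label{sec:lam}

Suppose that $f_0$ is a product. Let $v^a=(v^a_i)_{i\in\Z}$, for $a=1,\dots,L$, be transversal homoclinic orbits of $F$, and let $v^0\equiv0$. For an even integer $m$ and a code $\ba\in\{0,\dots,L\}^\Z$, define a pseudo-orbit of $F$ by
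\[
\hat w^\ba_{jm+i}=v^{a_j}_{i-m/2},\qquad j\in\Z,\quad 0\le i<m.
\]
The next lemma is a form of the persistence of normally hyperbolic laminations \cite{HPS}. We prove it in \ref{app:lam}, since we need the particular estimates.

\begin{lemma}\label{lem:lam}
There are constants $C>0$ and $0<\lambda<1<\mu_1<\mu$, and a flat metric on $\cZ$, all independent of $m$, with the following property. For large $m$ and small $\eps$ there are maps $W_i^\ba:\cZ\to X$ and homeomorphisms $t_i^\ba$ of $\cZ$ such that $W^\ba_{i+m}=W_i^{S\ba}$ and:
\begin{itemize}
\item[(a)] $f_\eps(W_i^\ba(z),z)=(W_{i+1}^\ba(z'),z')$ for $z'=t_i^\ba(z)$, and $(t_i^\ba)^{\pm1}$ are $\mu_1$-Lipschitz;
\item[(b)] $W_i^\ba$ is $C\eps$-Lipschitz and $|W_i^\ba-\hat w_i^\ba|\le C(\lambda^{m/2}+\eps)$, while $|W_i^\ba|\le C\eps$ for the zero code;
\item[(c)] if $\hat w^\ba$ and $\hat w^\bb$ agree on $[i-k,i+k]$, then $|W_i^\ba-W_i^\bb|\le C\mu^{-k}$.
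\end{itemize}
\end{lemma}

\section{Main results}\label{sec:main}

We work in the setting of Section \ref{sec:nhim}. To a channel $\Gamma$ we associate the vector function
\[
D^\Gamma=
\begin{cases}
\cM^\Gamma&\text{if }\sigma^\Gamma=\mathrm{id},\\
\cM^\Gamma\circ R-\cM^\Gamma+G-G\circ\sigma^\Gamma&\text{otherwise.}
\end{cases}
\]
The first expression compares making an excursion with not making it. The second compares making it one iterate later with making it now. For a product only the first case occurs.

Let $B\subset\T^n$ be an open connected set of actions, and let $\tilde B\subset\R^n$ be its lift. Our assumptions are:
\begin{itemize}
\item[(A1)] $\int G(w,\theta,I)\,d\theta=0$ for all $w$ and $I$.
\item[(A2)] $\nu(I)$ is nonresonant for almost every $I\in B$.
\item[(A3)] For each $I\in B$ the vectors $D^\Gamma(\theta,I)$ span $\R^n$, as $\theta$ ranges over $\T^n$ and $\Gamma$ over the channels with $I\in B_\Gamma$.
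\end{itemize}

\begin{theorem}\label{th:main}
Assume (A1)--(A3). Let $(I^k)$ be a finite sequence in $B$ and let $\delta>0$. For every sufficiently small $\eps>0$ there are a point $x$ and times $j_0\le j_1\le\cdots$ such that
\[
\operatorname{dist}\big(\pi_If_\eps^{j_k}(x),I^k\big)<\delta\qquad\text{for all }k.
\]
If $n=1$, then $\delta$ can be replaced by $M\eps$, where $M$ depends only on a compact arc of $B$ containing the sequence.
\end{theorem}

We comment on the assumptions first.

\begin{remark}
Conditions (A1) and (A2) are not assumed in \cite{CGMM}. The first holds for every Hamiltonian perturbation, since $G$ is then a $\theta$-gradient. By \eqref{eq:melnikov} it implies that $\cM^\Gamma$ has zero mean in $\theta$. The second holds if $\det D\nu\ne0$ almost everywhere, and also for degenerate maps such as a nonresonant constant. For $n=1$, condition (A3) asks only that at each action some $D^\Gamma$ is nonzero at some angle. On a compact set of actions (A3) reduces to finitely many strict inequalities, so it is suitable for interval arithmetic.
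\end{remark}

Let $H_\eps$ be a word in $f_\eps|_{\Lambda_\eps}$ and the scattering maps. We call $\partial_\eps|_{\eps=0}\pi_IH_\eps$ its \emph{gain}. It is the sum of the values of $G$ and $\cM^\Gamma$ along the unperturbed pseudo-orbit.

\begin{proposition}\label{prop:necessary}
Assume (A1). Fix an action $I$ with $\nu(I)$ nonresonant, and finitely many channels defined at $I$. Suppose that $\langle p,D^\Gamma(\cdot,I)\rangle\equiv0$ for each of them. Then the gain in the direction $p$ of a word of length $J$ is $o(J)$, uniformly in the word and in $\theta$.
\end{proposition}

\begin{proof}
Let $\hat G_k$ and $\hat M_k$ be the Fourier coefficients of $\langle p,G(\cdot,I)\rangle$ and $\langle p,\cM^\Gamma(\cdot,I)\rangle$. For $k\ne0$ define $\chi_k$ by $\hat G_k=(e^{ik\cdot\nu}-1)\chi_k$. The hypothesis gives $\hat M_k=(e^{ik\cdot\Delta}-1)\chi_k$. So the $k$-th coefficient of the gain telescopes and has modulus at most $2|\chi_k|$. The mean of the gain is zero. The gains divided by $J$ are uniformly bounded and uniformly Lipschitz in $\theta$, so they tend to zero uniformly.
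\end{proof}

The strip conditions of \cite{CGMM} produce words whose gain grows linearly with their length. Under (A1) they therefore imply (A3) at every nonresonant action.

We deduce our theorems from a lemma about perturbed rotations. Let $A$ be a finite alphabet divided into classes, and fix a letter $0\in A$. For each $a\in A$ let
\[
\beta_a:\R^n\to\T^n,\qquad q_a:\R^n\to[0,1],\qquad g_a:\cZ\to\R^n
\]
be Lipschitz. Suppose that $\beta_a$ and $q_a$ depend only on the class of $a$, that $\sum_aq_a=1$, and that $g_a$ is bounded and has zero mean in $\theta$. Put $R_a(\theta,I)=(\theta+\beta_a(I),I)$. Let $d_a$ be $g_a$ minus the average of the $g_b$ over the class of $a$, and suppose that $\|d\|:=\max_a\sup|d_a|>0$.

For every small $\eps$ and every code $\ba$, let $T^\ba$ be a homeomorphism of $\cZ$. An \emph{$\ba$-orbit} is a sequence with $z_{j+1}=T^{S^j\ba}(z_j)$.

\begin{lemma}[Steering]\label{lem:steer}
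Let $K\subset\R^n$ be compact and let $c>0$. Assume the following.
\begin{itemize}
\item[(S1)] For almost every $I\in K$ and every $k\in\Z^n\setminus\{0\}$ there is a letter $a$ with $q_a(I)>0$ and $k\cdot\beta_a(I)\notin2\pi\Z$.
\item[(S2)] $\sum_aq_a(I)\int\langle d_a(\theta,I),\xi\rangle^2d\theta\ge8c\|d\|\,|\xi|^2$ for all $I\in K$ and $\xi\in\R^n$.
\item[(S3)] The supremum norm and the Lipschitz constant of $R_{a_0}^{-1}\circ T^\ba-\mathrm{id}$ are $O(\eps)$.
\item[(S4)] $|\pi_IT^\ba(z)-I-\eps g_{a_0}(z)|\le c\eps$.
\item[(S5)] There are $\ell\ge1$ and $0<\kappa<1/\ell$, independent of $\eps$, such that $(T^\ba)^{\pm1}$ are $\ell$-Lipschitz in a fixed flat metric, and $T^\ba-T^\bb=O(\eps\kappa^k)$ whenever $k\ge0$ and $a_i=b_i$ for $|i|\le k$.
\end{itemize}
Let $\gamma:[0,t_*]\to\R^n$ be a $c$-Lipschitz path whose $\delta$-neighbourhood lies in $K$, and let $N=\lfloor t_*/\eps\rfloor$. Then for all small $\eps$ there are a code $\ba$, equal to $0$ outside $[0,N)$, and an $\ba$-orbit $z_j=(\theta_j,I_j)$ with
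\[
|I_j-\gamma(\eps j)|<\delta,\qquad 0\le j\le N.
\]
If $T^\ba$ depends only on $a_0$, we can also ensure that $q_{a_j}(I_j)>0$ for $0\le j<N$.
\end{lemma}

\begin{proof}
Summing the series $\sum_k\eps(\kappa\ell)^k$ in (S5), forwards or backwards in time, gives two facts.
\begin{itemize}
\item[(F)] If two codes agree at all indices $<j$, and their orbits coincide at some time $\le j$, then the orbits are $O(\eps)$ apart at time $j$.
\item[(B)] If two codes agree at all indices $\ge i$, and their orbits coincide at some time $\ge i$, then the orbits are $O(\eps)$ apart at time $i$.
\end{itemize}

\emph{Step 1: a random code.} Let $r=\delta/6$, $\Phi(v)=(r^2+|v|^2)^{1/2}$ and $\xi(I,t)=\nabla\Phi(I-\gamma(t))$, so that $|\xi|<1$. Define
\[
p_a(z,t)=q_a(I)\left(1-\frac{\langle d_a(z),\xi(I,t)\rangle}{\|d\|}\right).
\]
These functions are nonnegative and Lipschitz. Over each class the $p_a$ have the same sum as the $q_a$. Since $R_a$ depends only on the class and preserves $I$,
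\begin{equation}\label{eq:stochastic}
\sum_ap_a(z,t)=1,\qquad \sum_ap_a(R_a^{-1}z,t)=1.
\end{equation}

Choose $Z_0$ uniformly in $\T^n\times\{|I-\gamma(0)|\le r\}$. Given $a_0,\dots,a_{j-1}$, let $\ba^j$ be this word extended by zeros on both sides. Let $Z_j$ be the point at time $j$ of the $\ba^j$-orbit which is at $Z_0$ at time $0$. Then choose $a_j=a$ with probability $p_a(Z_j,\eps j)$. After $N$ steps put $\ba=\ba^N$, and let $z_j$ be the $\ba$-orbit with $z_0=Z_0$. By (F) and (S3),
\begin{equation}\label{eq:close}
z_j=Z_j+O(\eps),\qquad Z_{j+1}=R_{a_j}Z_j+O(\eps).
\end{equation}
If $T^\ba$ depends only on $a_0$, then $z_j=Z_j$, so $q_{a_j}(I_j)>0$ almost surely.

\emph{Step 2: the densities of $Z_0,\dots,Z_N$ are bounded uniformly in $\eps$.} Fix $j\le N$. For a fixed word $a_0,\dots,a_{j-1}$, the map $Z_0\mapsto Z_j$ is a bi-Lipschitz homeomorphism. The $R_a$ preserve volume, so by (S3) its inverse has Jacobian at most $(1+C\eps)^j=O(1)$. The density of $Z_j$ at a point $z$ is therefore at most a constant times
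\begin{equation}\label{eq:density}
\sum_{a_0,\dots,a_{j-1}}\ \prod_{i=0}^{j-1}p_{a_i}(Z_i,\eps i),
\end{equation}
where in each term $Z_0$ is determined by the condition $Z_j=z$.

Replace $a_0,\dots,a_i$ by zeros in $\ba^j$, take the orbit of this code which is at $z$ at time $j$, and let $\zeta_{i+1}$ be its point at time $i+1$. It depends only on $z$ and $a_{i+1},\dots,a_{j-1}$. By (B), $\zeta_{i+1}$ is $O(\eps)$-close to the point at time $i+1$ of the $\ba^j$-orbit of $Z_0$. By (F), so is $Z_{i+1}$. Hence $Z_i=R_{a_i}^{-1}\zeta_{i+1}+O(\eps)$, and
\[
p_{a_i}(Z_i,\eps i)\le p_{a_i}(R_{a_i}^{-1}\zeta_{i+1},\eps i)+C\eps.
\]
Insert this in \eqref{eq:density} and sum over $a_0$, then over $a_1$, and so on. By the second identity in \eqref{eq:stochastic} the result is $(1+C|A|\eps)^j=O(1)$.

\emph{Step 3: averaging.} Let $Y_j=\langle\xi(\pi_IZ_j,\eps j),g_{a_j}(Z_j)\rangle$, and let $E_j$ denote expectation given $Z_0,a_0,\dots,a_{j-1}$. Then $E_jY_j=h(Z_j,\eps j)$, where $h=\sum_ap_a\langle\xi,g_a\rangle$. The $g_a$ have zero mean and the $d_a$ sum to zero over each class. So for $I\in K$, by (S2),
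\begin{equation}\label{eq:mean}
\bar h:=\int h\,d\theta=-\frac1{\|d\|}\sum_aq_a\int\langle d_a,\xi\rangle^2d\theta\le-8c|\xi|^2.
\end{equation}
Let $P\phi(z,t)=\sum_aq_a(I)\phi(R_az,t)$. For an integer $J\ge1$ put
\[
e=\frac1J\sum_{i=0}^{J-1}P^i(h-\bar h),\qquad \chi=\frac1J\sum_{i=0}^{J-1}\sum_{l=0}^{i-1}P^l(h-\bar h).
\]
Then $h=\bar h+e+\chi-P\chi$, and $\chi$ is bounded and Lipschitz.

For fixed $I$ the operator $P$ multiplies $e^{ik\cdot\theta}$ by $\sum_aq_ae^{ik\cdot\beta_a}$. This number lies in the closed unit disc. By (S1) it differs from $1$ for all $k\ne0$ and almost every $I\in K$. Approximating $h-\bar h$ by trigonometric polynomials in $\theta$, uniformly in $t$, we see that $\sup_{\theta,t}|e|\to0$ for such $I$ as $J\to\infty$. By dominated convergence and Step 2, we can fix $J$ independently of $\eps$ so that
\begin{equation}\label{eq:resonant}
\eps\sum_{j<N,\ \pi_IZ_j\in K}|e(Z_j,\eps j)|
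\end{equation}
has expectation at most $r/2$. With probability at least $1/2$ it is then at most $r$.

Write $Y_j=(\bar h+e)(Z_j,\eps j)+U_j$ and $\chi_j=\chi(Z_j,\eps j)$. By \eqref{eq:close}, summing class by class, $E_j\chi_{j+1}=P\chi(Z_j,\eps j)+O(\eps)$. Hence
\[
U_j=\big[Y_j+\chi_{j+1}-E_j(Y_j+\chi_{j+1})\big]+\chi_j-\chi_{j+1}+O(\eps).
\]
The terms in brackets are bounded martingale differences. By Doob's inequality, $\max_{k\le N}|\eps\sum_{j<k}U_j|$ has expectation $O(\sqrt\eps)$. For small $\eps$ there is thus an event of positive probability on which this maximum is at most $r/4$ and \eqref{eq:resonant} is at most $r$.

\emph{Step 4: on this event the orbit follows $\gamma$.} Put $v_j=I_j-\gamma(\eps j)$. By Taylor's formula, (S4) and \eqref{eq:close},
\[
\Phi(v_{j+1})-\Phi(v_j)\le\eps\big(Y_j+2c+O(\eps)\big).
\]
Suppose that $k\le N$ is the first time with $|v_k|\ge5r$, and let $i<k$ be the last earlier time with $|v_i|\le2r$. For $i\le j<k$ we have $r<|\pi_IZ_j-\gamma(\eps j)|<6r$. So $\pi_IZ_j\in K$ and $|\xi|^2\ge1/2$, and \eqref{eq:mean} gives $\bar h\le-4c$. Summing over these $j$, we get $\Phi(v_k)-\Phi(v_i)\le r+r/2$. This contradicts $\Phi(v_k)\ge5r$ and $\Phi(v_i)<3r$.
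\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take a Lipschitz path in $B$ which visits the $I^k$ in order. Lift it to a path $\gamma$, and let $K\subset\tilde B$ be a compact neighbourhood of $\gamma$. We may decrease $\delta$ so that $K$ contains the $\delta$-neighbourhood of $\gamma$.

By (A3) and compactness there are channels $\Gamma_1,\dots,\Gamma_L$ and open balls $V_l$, with closures in the lifts of $B_{\Gamma_l}$, such that for each $I\in K$ the vectors $D^{\Gamma_l}(\theta,I)$ with $V_l\ni I$ span $\R^n$. Let $\varphi_l$ be the functions $\operatorname{dist}(\cdot,\R^n\setminus V_l)+\operatorname{dist}(\cdot,K)$, normalized to have sum one. For $I\in K$ we have $\varphi_l(I)>0$ exactly when $I\in V_l$.

Fix $l$, and abbreviate $f=f_\eps|_{\Lambda_\eps}$ and $\sigma=\sigma_\eps^{\Gamma_l}$. Consider the words
\[
Q_l=f\circ f\circ\sigma,\qquad
Q_l'=\begin{cases}f\circ\sigma\circ f\circ\sigma&\text{if }\sigma^{\Gamma_l}=\mathrm{id},\\ f\circ\sigma\circ f&\text{otherwise.}\end{cases}
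\]
They coincide for $\eps=0$. Their gains differ by $D^{\Gamma_l}\circ R$ in the first case and by $D^{\Gamma_l}$ in the second. Our alphabet consists of the classes $\{Q_l,Q_l'\}$ and $\{f\circ Q_l,f\circ Q_l'\}$, and each of these four letters has weight $q_a=\varphi_l/4$.

Over a ball slightly larger than $V_l$, such a letter is a map $R_a\circ(\mathrm{id}+\eps u_{a,\eps})$, with $u_{a,\eps}$ bounded in $C^1$. Multiply $u_{a,\eps}$ by a cut-off function of $I$ which equals one on $V_l$, and extend $\beta_a$ to a Lipschitz function, in the same way for both letters of a class. This defines global maps $T^\ba$ which depend only on $a_0$. Let $g_a$ be their gains. These have zero mean by (A1).

Conditions (S3) and (S5) are clear, and the left side of (S4) is $O(\eps^2)$. Condition (S2) holds for some $c>0$ by compactness. Condition (S1) follows from (A2), because on $V_l$ the rotation vectors of the two classes differ by $\nu$.

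Reparametrize $\gamma$ to be $c$-Lipschitz and apply Lemma \ref{lem:steer} with $\delta/2$. Since $q_{a_j}(I_j)>0$, the resulting orbit uses the maps only where they have not been modified. Each letter contains a scattering map, and each scattering map is followed by $f$. So the points at which a scattering map is applied form a sequence $x_i$ as in Theorem \ref{th:GLS}, and each $I_j$ is within $O(\eps)$ of some $\pi_Ix_i$. Shadowing the $x_i$ with accuracy $\eps$ proves the first claim.

For $n=1$, lift the given arc to a compact interval, and let $K$ be a fixed neighbourhood of it. Let $\gamma$ sweep across the interval once for each $I^k$, overshooting both ends by more than a small $\delta$. Consecutive $\pi_Ix_i$ differ by at most $C\eps$, where $C$ depends only on $K$. During the $k$-th sweep one of them is therefore within $C\eps$ of $I^k$, and we take $M=C+1$.
\end{proof}

Theorem \ref{th:GLS} relies on recurrence and gives no control of time. For products we can use the lamination instead.

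\begin{theorem}\label{th:speed}
Assume (A1)--(A3), and let $f_0$ be a product. For every compact set $K\subset\tilde B$ there is a $c_K>0$ with the following property. Let $\gamma:[0,t_*]\to K$ be $c_K$-Lipschitz and let $\delta>0$. Then for every sufficiently small $\eps>0$ there is a point $x$ such that
\[
|\pi_If_\eps^j(x)-\gamma(\eps j)|<\delta,\qquad 0\le j\le t_*/\eps.
\]
\end{theorem}

\begin{remark}
The order of the speed is optimal, since one iterate changes $I$ by $O(\eps)$ while $w$ stays in a compact set. The constant $c_K$ does not depend on $\delta$ or $\gamma$. The path may run along resonances and through their intersections.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:speed}]
Replace $K$ by a compact neighbourhood in $\tilde B$, and take $\delta$ small. Choose transversal homoclinic orbits $v^1,\dots,v^L$ of $F$ whose Melnikov vectors
\[
\cM_a(z)=\sum_{i\in\Z}\big[G(v_i^a,R^iz)-G(R^iz)\big]
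\]
span $\R^n$ at each $I\in K$, and put $\cM_0=0$. Let $A=\{0,\dots,L\}$ be a single class. In the notation of Lemma \ref{lem:lam} set
\[
T^\ba=t^\ba_{m-1}\circ\dots\circ t_0^\ba,\quad \beta_a=m\nu,\quad q_a=\frac1{L+1},\quad
g_a=\sum_{i=0}^{m-1}G\circ R^i+\cM_a\circ R^{m/2}.
\]
Each $\ba$-orbit is the $z$-component of a true orbit of $f_\eps^m$.

The $g_a$ have zero mean by (A1), and (S1) follows from (A2). Since $R^{m/2}$ only translates the angles, (S2) holds with a $c>0$ which does not depend on $m$. Condition (S3) follows from Lemma \ref{lem:lam}(b). Condition (S5), with $\ell=\mu_1^m$ and $\kappa=\mu^{-m}$, follows from (a) and (c), because $t_i^\ba$ depends on $W_i^\ba$ only through a term of order $\eps$. Finally, by (b),
\[
\big|\pi_IT^\ba(z)-I-\eps g_{a_0}(z)\big|\le Cm\lambda^{m/2}\eps+C_m\eps^2,
\]
with $C$ independent of $m$. Fix $m$ so large that the right side is at most $c\eps/3$ for small $\eps$. Put $c_K=c/m$ and apply Lemma \ref{lem:steer} to $t\mapsto\gamma(mt)$ with $\delta/2$. Between consecutive multiples of $m$ the action changes by $O(\eps)$, and the claim follows.
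\end{proof}

In Theorem \ref{th:speed} the threshold for $\eps$ depends on the length of the path. For one action this dependence can be removed.

\begin{theorem}\label{th:infinite}
Assume (A1) and (A3). Let $f_0$ be a product with $n=1$, and let $\nu'\ne0$ almost everywhere in $B$. Let $\mathcal J\subset\tilde B$ be a compact interval, or let $\mathcal J=\R$ if $B=\T$. For every $\delta>0$ there are $c_\delta,\eps_0>0$ such that, for every $0<\eps<\eps_0$ and every $c_\delta$-Lipschitz $\gamma:[0,\infty)\to\mathcal J$, there is a point $x$ with
\[
|\pi_If_\eps^j(x)-\gamma(\eps j)|<\delta\qquad\text{for all }j\ge0.
\]
\end{theorem}

\begin{proof}
We stretch arcs alternately in $I$ and in $\theta$, in the spirit of the method of windows used in \cite{CG1}. The level sets of $\nu$ in $B$ are null, so (A2) holds. Take $T^\ba$, $c$ and $m$ from the previous proof, for a compact neighbourhood $K$ of $\mathcal J$, or of $[0,2\pi]$ if $\mathcal J=\R$. Let $\eta>0$ be small, with $2\pi/\eta\in\Z$. For integers $k$ with $\operatorname{dist}(k\eta,\mathcal J)\le\eta$, let $\cS_k=\{|I-k\eta|\le\eta\}$. Up to the periodicity in $I$ there are finitely many such strips, so all constants below are uniform in $k$.

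\emph{Step 1: a word which exchanges the sides of $\cS_k$.} Apply Lemma \ref{lem:steer} to the maps $T^\ba\times T^\ba$, with the two actions $(I,I')\in K\times K$. Condition (S1) holds by Fubini's theorem, since the level sets of $\nu$ are null. The cross terms in (S2) vanish because the $d_a$ have zero mean. So (S2) and (S4) hold with $c/2$ in place of $c$.

Use the segment from $(k\eta-3\eta,k\eta+3\eta)$ to $(k\eta+3\eta,k\eta-3\eta)$, with $t_*=18\eta/c$ and accuracy $\eta/2$. We get a word $\mathbf w_k$ of length $N=\lfloor t_*/\eps\rfloor$ with this property: it takes one point from below $\cS_k$ into $\{I>(k+2)\eta\}$, and another from above $\cS_k$ into $\{I<(k-2)\eta\}$. There is a margin of at least $\eta/4$. By (S5), changing the code outside $[-N,2N)$ moves the final points by $O(\eps N\kappa^N\ell^N)=o(1)$. So the property holds in every code in which $\mathbf w_k$ has $N$ zeros on each side. Along $\mathbf w_k$ every action changes by at most $C_1\eta$, with $C_1$ independent of $\eta$.

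\emph{Step 2: for fixed $t'$, a run of $\lceil t'/\eps\rceil$ zeros changes the actions in $K$ by $o(1)$, uniformly.} By Lemma \ref{lem:lam}(b) and (c), an iterate at distance $l$ from the nearer end of the run changes $I$ by $\eps G(z)+O(\eps^2+\eps\mu^{-l})$. Take any sequence of such orbits with $\eps\to0$, and regard their actions as functions of $\eps$ times the number of iterates. A subsequence converges uniformly to a Lipschitz function $\bar I(t)$. It is enough to show that $\bar I$ is constant.

Suppose that $\nu(\bar I(t))$ is nonresonant. By (A1) and unique ergodicity, a sufficiently long Birkhoff average of $G$ under $R$ is as small as we please on a neighbourhood of the circle $\{I=\bar I(t)\}$. Hence $\bar I'(t)=0$. The remaining actions in $\tilde B$ form a null set, and a Lipschitz function has zero derivative almost everywhere on the preimage of a null set. So $\bar I$ is constant.

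\emph{Step 3: stretching.} Lift $\theta$ and $\nu$ to $\R$. Let $\Psi$ be the map of the plane defined by an occurrence of $\mathbf w_k$ as in Step 1. Choose $H\ge1$ such that the $\theta$-displacements under $\Psi$ of any two points of $\cS_k$ differ by at most $H/\eps$. Call an arc \emph{long in $\cS_k$} if it lies in a rectangle $\cS_k\cap\{\theta_0\le\theta\le\theta_0+2H/\eps\}$ and joins its vertical sides.

Take the upward vertical ray from the image of the first point of Step 1. Its preimage under $\Psi$ starts below $\cS_k$ and goes to $I=+\infty$. So it contains an arc in $\cS_k$ which joins the bottom to the top. This arc has width at most $H/\eps$, since its image is vertical. Hence every long arc meets one of its translates by $2\pi\Z$ in $\theta$. The same argument applies to the second point and a downward ray. So the image of a long arc meets both $\{I>(k+2)\eta\}$ and $\{I<(k-2)\eta\}$. Its width is at most $3H/\eps$.

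For each $k'$ fix $b^-<b^+$ within $\eta/2$ of $k'\eta$, with $\nu(b^-)\ne\nu(b^+)$. If $|k'-k|\le1$, the image above contains an arc in $\{b^-\le I\le b^+\}$ which joins the two levels. Now apply $N'=\lceil t'/\eps\rceil$ zeros. By Step 2 the arc stays in $\cS_{k'}$, and the angles of its endpoints end up differing by at least
\[
\big(mt'|\nu(b^+)-\nu(b^-)|-3H-o(1)\big)/\eps.
\]
Fix $t'\ge t_*$ so large that this exceeds $2H/\eps$ for small $\eps$. Then the image under $\mathbf w_k0^{N'}$ of an arc long in $\cS_k$ contains an arc long in $\cS_{k'}$.

\emph{Step 4: conclusion.} The word $\mathbf w_k0^{N'}$ corresponds to $P=m(N+N')$ iterates of $f_\eps$, and $\eps P$ is bounded. Choose $c_\delta$ with $c_\delta\eps P\le\eta$ for all small $\eps$. The integers $k_l=\lfloor\gamma(\eps lP)/\eta\rfloor$ then satisfy $|k_{l+1}-k_l|\le1$. Use the code
\[
\cdots00\,\mathbf w_{k_0}0^{N'}\mathbf w_{k_1}0^{N'}\cdots.
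\]
Step 3 gives a nested sequence of compact subarcs of an arc long in $\cS_{k_0}$. A point of their intersection gives an orbit which lies in $\cS_{k_l}$ at time $lP$, for every $l$. At all times its action is within $(C_1+5)\eta$ of $\gamma$. It remains to take $\eta<\delta/(C_1+5)$.
\end{proof}

\section{Example of application}\label{sec:example}

\subsection{The Generalized Standard Map}

We regard \eqref{eq:example} as a map of $\T^4$ and lift $I$ to $\R$. The orbits we find also lift to $(x,y)\in\R^2$. For $\eps=0$ the map is the product of the standard map
\[
F(x,y)=(x+y+\alpha\sin x,\ y+\alpha\sin x)
\]
with the twist $\nu(I)=I$. A \emph{rotational invariant circle} is a noncontractible $F$-invariant circle in the cylinder $\T\times\R$. There is none for $|\alpha|>4/3$ by Mather \cite{Mat}, and none for $|\alpha|\ge63/64$ by MacKay and Percival \cite{MP}. There is one for $|\alpha|=0.9716$ by Figueras, Haro and Luque \cite{FHL}.

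\begin{theorem}[Diffusion over all actions]\label{th:example}
Let $\alpha\neq0$.
\begin{itemize}
\item[(i)] Suppose that $|\alpha|\ge9/10$ and that $F$ has no rotational invariant circle, as is the case for all $|\alpha|\ge63/64$. Then Theorems \ref{th:speed} and \ref{th:infinite} apply with $B=\T$. There are $C,\eps_0>0$ such that, for every $0<\eps<\eps_0$ and every sequence $(I^k)_{k\ge0}$ of real numbers, there are a point $p$ and times $j_0<j_1<\cdots$ with
\[
|\pi_If_\eps^{j_k}(p)-I^k|<\eps,\qquad j_{k+1}-j_k\le\frac C\eps\big(1+|I^{k+1}-I^k|\big).
\]
\item[(ii)] Suppose that $F$ has a rotational invariant circle, and let $\delta>0$. Let $N_\eps\le\infty$ be the least number of iterates in which an orbit of $f_\eps$ goes from $\{I\le-\delta\}$ to $\{I\ge\delta\}$. Then $\eps N_\eps\to\infty$ as $\eps\to0$. In particular the conclusion of (i) fails.
\item[(iii)] In all cases there is a finite set $E\subset\T$ such that Theorems \ref{th:speed} and \ref{th:infinite} apply to each component $B$ of $\T\setminus E$. For $|\alpha|\ge9/10$ one can take $E=\{0\}$.
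\end{itemize}
\end{theorem}

\begin{remark}
The results of \cite{MP,FHL} are computer assisted, and we use them only to decide which of (i) and (ii) applies. For $|\alpha|>4/3$, which includes the value $\alpha=4$ of \cite{CGMM}, no computer is involved.
\end{remark}

\subsection{Homoclinic orbits of the standard map}

The substitution $(x,\theta)\mapsto(x+\pi,\theta+\pi)$ changes $\alpha$ to $-\alpha$ in \eqref{eq:example}. We therefore assume $\alpha>0$. The origin is then a saddle of $F$ with eigenvalues $\lambda_u^{\pm1}$, where $\lambda_u>1$ and $\lambda_u+\lambda_u^{-1}=2+\alpha$.

We have $G=\sin x\cos\theta$, so (A1) holds. For an orbit $(x_j,y_j)$ of $F$ which is homoclinic to the origin on $\T^2$, put
\[
\mathcal A(I)=\sum_{j\in\Z}e^{ijI}\sin x_j.
\]
If the orbit is transversal, its Melnikov function is $\operatorname{Re}(e^{i\theta}\mathcal A(I))$. So (A3) holds at $I$ exactly when some transversal homoclinic orbit has $\mathcal A(I)\ne0$.

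The next lemma spares us from checking transversality. It is proved in \ref{app:trans}. We write $W^u$ for the unstable manifold of the origin in $\R^2$.

\begin{lemma}\label{lem:trans}
Suppose that one of the functions
\[
2x-y-2\pi,\qquad y+\tfrac\alpha2\sin x-\pi
\]
changes sign along $W^u$ at some point. Then the orbit of this point is homoclinic on $\T^2$. In the first case it tends to $(2\pi,0)$ in the plane, and in the second case $y_j\to2\pi$. If this orbit has $\mathcal A(I)\ne0$, then (A3) holds at $I$.
\end{lemma}

We construct one orbit of each kind. Parametrize a branch of $W^u$ as $(x(t),x(t)-x(t-1))$, where $x(t)$ is analytic and
\[
x(t+1)-2x(t)+x(t-1)=\alpha\sin x(t),\qquad x(t)\sim\lambda_u^t\ \text{ as }t\to-\infty.
\]
Then $x(t+1)-x(t)=\alpha\sum_{j\ge0}\sin x(t-j)$. While $x$ remains in $(0,\pi)$, these increments are positive and increase along orbits. So there is a first $t_0$ with $x(t_0)=\pi$. We have $0<x(t)<\pi$ for $t<t_0$, and $x(t_0+1)>\pi$.

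Consequently $x(t)+x(t+1)-2\pi$ changes sign at some $t_1<t_0$, which is the first case of Lemma \ref{lem:trans}. Put $x_j=x(t_1+j)$, and $\xi_j=x_{-j}$ for $j\ge0$. The $\xi_j$ lie in $(0,\pi)$ and decrease to zero. The recurrence and $x_0+x_1=2\pi$ give $x_{1+j}=2\pi-\xi_j$, and so
\begin{equation}\label{eq:A}
\mathcal A(I)=-2ie^{iI/2}\sum_{j\ge0}\sin\xi_j\,\sin\big((j+\tfrac12)I\big).
\end{equation}

\begin{lemma}\label{lem:nonzero}
If $\alpha\ge9/10$, then \eqref{eq:A} does not vanish for $0<I<2\pi$.
\end{lemma}

\begin{proof}
It is enough to show that $s_j=\sin\xi_j$ is strictly decreasing. Indeed, summation by parts with the Fej\'er kernel then gives
\[
\sum_{j\ge0}s_j\sin\big((j+\tfrac12)I\big)=\sum_{j\ge0}(s_j-s_{j+1})\frac{\sin^2((j+1)I/2)}{\sin(I/2)}>0.
\]
We have
\begin{equation}\label{eq:rec}
\xi_{j-1}=2\xi_j-\xi_{j+1}+\alpha\sin\xi_j\quad(j\ge1),\qquad 2\pi=3\xi_0-\xi_1+\alpha\sin\xi_0.
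\end{equation}
We use the increasing functions $\psi(\xi)=\frac32\xi+\frac9{10}\sin\xi$ and $\phi(\xi)=3\xi+\frac9{10}\sin\xi$.

We first show that $\xi_j\le\pi/2$ and $\xi_{j+1}\le\xi_j/2$ for all $j\ge1$. This holds for large $j$, because $\lambda_u>2$. Suppose that it holds for some $j\ge2$. Since $\sin\xi_j\ge2\xi_j/\pi$, equation \eqref{eq:rec} gives $\xi_{j-1}\ge\psi(\xi_j)\ge2\xi_j$. Using \eqref{eq:rec} again, we get $\psi(\xi_{j-1})\le\xi_{j-2}<\pi<\psi(\pi/2)$, so $\xi_{j-1}<\pi/2$. This completes a downward induction. It follows that $s_1>s_2>\cdots$, and that
\begin{equation}\label{eq:two}
\xi_0\ge\psi(\xi_1),\qquad \phi(\xi_0)-\xi_1\le2\pi.
\end{equation}

Since $\xi_1<\xi_0$, the remaining inequality $s_0>s_1$ follows if $\xi_0+\xi_1<\pi$. Suppose instead that $\xi_0+\xi_1\ge\pi$. Let $b$ solve $\psi(b)+b=\pi$. Then $b<4\pi/13$, because
\[
\tfrac9{10}\sin\tfrac{4\pi}{13}>\tfrac9{10}\sin\tfrac{3\pi}{10}=\tfrac{9(1+\sqrt5)}{40}>0.728>\tfrac{3\pi}{13}.
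\]
We claim that $\phi(\xi_0)-\xi_1\ge\phi(\pi-b)-b$. If $\xi_1\le b$, this holds because $\xi_0\ge\pi-b$. If $\xi_1\ge b$, it follows from $\xi_0\ge\psi(\xi_1)$, because $\phi(\psi(\xi))-\xi$ increases on $[0,\pi/2]$. But
\[
\phi(\pi-b)-b=3\pi-4b+\tfrac9{10}\sin b=4\pi-\tfrac{13}2b>2\pi,
\]
which contradicts \eqref{eq:two}.
\end{proof}

At $I=0$ the sum \eqref{eq:A} vanishes, and we need an orbit of the second kind.

\begin{lemma}\label{lem:zero}
If $F$ has no rotational invariant circle, then (A3) holds at $I=0$.
\end{lemma}

\begin{proof}
We use Birkhoff's theorem \cite{Bir}: in the absence of such circles, for every $Y>0$ some forward orbit in the cylinder goes from $\{y<-Y\}$ to $\{y>Y\}$.

The arcs of the unstable and stable manifolds which join the origin to the homoclinic point constructed above form a noncontractible closed curve $\mathcal C$ in the cylinder. Suppose that $y$ is bounded above on $W^u$. The stable arc is forward invariant, so the curves $F^j(\mathcal C)$, $j\ge0$, are uniformly bounded above. They separate the two ends of the cylinder. Hence the forward images of a half-cylinder lying below $\mathcal C$ are uniformly bounded above as well. This contradicts Birkhoff's theorem.

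So the analytic function $y+\frac\alpha2\sin x-\pi$ changes sign along $W^u$. Since $\alpha\sin x_j=y_{j+1}-y_j$, the orbit given by Lemma \ref{lem:trans} has $\mathcal A(0)=2\pi/\alpha\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:example}}

The function \eqref{eq:A} is analytic on $\T$ and not identically zero, so it has finitely many zeros. Together with Lemmas \ref{lem:trans} and \ref{lem:nonzero} this proves (iii).

Under the hypotheses of (i), Lemma \ref{lem:zero} shows that (A3) holds on all of $\T$. Apply Theorem \ref{th:infinite} with $\delta=1$, to the path which goes at the constant speed $c_\delta$ through
\[
I^0-2,\ I^0+2,\ I^1-2,\ I^1+2,\ \dots
\]
While the path goes from $I^k-2$ to $I^k+2$, the action of the orbit crosses $I^k$. One iterate changes it by at most $\eps$, so at some time $j_k$ it is within $\eps/2$ of $I^k$. The bound on $j_{k+1}-j_k$ follows from the length of the path. This proves (i).

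For (ii), the vertical translates of an invariant circle by $2\pi\Z$ are invariant. So $|y_j-y_0|$ is bounded uniformly over all orbits of $F$. Summation by parts with $\alpha\sin x_j=y_{j+1}-y_j$ gives
\[
\Big|\sum_{j=0}^{J-1}\sin x_j\cos(\theta+jI)\Big|\le C(1+J|I|).
\]
By compactness of $\T^4$, for fixed $J$ the map $f_\eps^J$ changes $I$ by at most $\eps(C+CJ|I|+o(1))$.

Suppose that $\eps N_\eps$ is bounded along a sequence $\eps\to0$. The actions of the corresponding orbits are $1$-Lipschitz functions of $t=\eps j$. A subsequence converges uniformly to a function $\bar I$ which takes both signs. The last estimate gives $|\bar I'|\le C/J+C|\bar I|$ almost everywhere for each $J$, so $|\bar I'|\le C|\bar I|$. Since $\bar I$ has a zero, Gronwall's inequality gives $\bar I\equiv0$, a contradiction.\ \rule{0.5em}{0.5em}

\begin{remark}
Replace the coupling potential $\eps\sin x\sin\theta$ of \eqref{eq:example} by $\eps\sin x\sum_{l=1}^n\sin\theta_l$. The Melnikov vector then has components $\operatorname{Re}(e^{i\theta_l}\mathcal A(I_l))$. Varying one angle at a time shows that (A3) holds on $\T^n$ for $|\alpha|\ge63/64$. So Theorem \ref{th:speed} applies to all paths of actions, for any number of rotators.
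\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:lam}}\label{app:lam}

The origin and the orbits $v^a$ form a compact hyperbolic set. Along every sufficiently accurate pseudo-orbit $\hat w$ in such a set, the linearized equation has an exponential dichotomy with uniform constants \cite{Pal}. Thus for a bounded sequence $h$, the equation $\xi_{i+1}=DF(\hat w_i)\xi_i+h_i$ has a unique bounded solution $\xi=\mathcal Gh$, and
\[
|(\mathcal Gh)_i|\le C\sum_l\lambda^{|i-l|}|h_l|.
\]
Increase $\lambda<1$ so that also $|v_i^a|\le C\lambda^{|i|}$. The jumps of $\hat w=\hat w^\ba$ are then $O(\lambda^{m/2})$. Fix $1<\mu_1<\mu<1/\lambda$. Scale down the angles in the metric of $\cZ$ until $R^{\pm1}$ have Lipschitz constants less than $\mu_1$.

Write $f_\eps=f_0+\eps(g^w,g^z)$, where $g^w$ and $g^z$ may depend on $\eps$. Let $\mathcal B$ be the set of sequences with $\sup_i|\xi_i|\le\rho$. It is complete in the norm $\|\xi\|=\sup_i\mu^{-|i|}|\xi_i|$. Given $z$ and $\xi\in\mathcal B$, define $z_i$ for all $i\in\Z$ by
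\[
z_0=z,\qquad z_{i+1}=R(z_i)+\eps g^z(\hat w_i+\xi_i,z_i).
\]
For small $\eps$ each step is invertible and $\mu_1$-Lipschitz in both directions. So for two sets of data,
\begin{equation}\label{eq:centre}
|z_i-z_i'|\le\mu^{|i|}\big(|z-z'|+C\eps\|\xi-\xi'\|\big).
\end{equation}
The sequence $(\hat w_i+\xi_i,z_i)$ is an orbit of $f_\eps$ exactly when $\xi=\mathcal Gh(\xi,z)$, where
\[
h_i(\xi,z)=F(\hat w_i+\xi_i)-\hat w_{i+1}-DF(\hat w_i)\xi_i+\eps g^w(\hat w_i+\xi_i,z_i).
\]
We have $|h_i|\le C(\lambda^{m/2}+\rho|\xi_i|+\eps)$, and the first term is absent for the zero code. Since $\lambda\mu<1$, the operator $\mathcal G$ is bounded in $\|\cdot\|$ as well as in the supremum norm. By \eqref{eq:centre},
\[
\|\mathcal Gh(\xi,z)-\mathcal Gh(\xi',z')\|\le C(\rho+\eps)\|\xi-\xi'\|+C\eps|z-z'|.
\]
Take $\rho$ small, then $m$ large and $\eps$ small. Then $\mathcal Gh(\cdot,z)$ maps $\mathcal B$ into itself and contracts by a factor $1/2$. Let $\xi$ be its fixed point, and put $W_0^\ba(z)=\hat w_0+\xi_0$. Define $W_i^\ba$ in the same way, with $i$ as the initial time, and put $t_i^\ba(z)=R(z)+\eps g^z(W_i^\ba(z),z)$. The estimates above give (b). Uniqueness of the fixed point gives the invariance in (a), and the Lipschitz bounds in (a) follow from (b).

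For (c) we may take $i=0$. Let $\xi'$ be the fixed point for $\bb$ and the same $z$. It satisfies the difference equations for $\ba$ up to a bounded residual, which vanishes at the indices $|l|<k$. This residual has norm $O(\mu^{-k})$. By the contraction property, $\|\xi-\xi'\|=O(\mu^{-k})$.\ \rule{0.5em}{0.5em}

\section{Proof of Lemma \ref{lem:trans}}\label{app:trans}

Topologically transverse homoclinic points of the standard map are studied in \cite{Ol}, and the passage from analytic crossings to transversal ones is classical \cite{CR}. We give the argument because we have to keep track of $\mathcal A(I)$.

\emph{Step 1: the stable and unstable manifolds share no arc on $\T^2$.} Otherwise, by analytic continuation, a branch of one would be a branch of the other. Its lift would be an invariant curve in the plane joining two saddle fixed points of $F$. Ushiki's theorem \cite{Ush} states that a real analytic diffeomorphism of the plane which extends to an automorphism of $\mathbb C^2$ has no such connection, and $F$ does extend in this way.

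\emph{Step 2: they cross at the given point.} The involutions
\[
\rho_1(x,y)=(2\pi-x+y,\,y),\qquad \rho_2(x,y)=(x,\,2\pi-y-\alpha\sin x)
\]
conjugate $F$ to $F^{-1}$, the first on the plane and the second on the cylinder. They map $W^u$ to the stable manifolds of $(2\pi,0)$ and $(0,2\pi)$ respectively. Let $\xi$ be the corresponding function in the lemma, and let $\zeta=y$ or $\zeta=x$ respectively. In these coordinates the involution is $(\xi,\zeta)\mapsto(-\xi,\zeta)$. It fixes the given point, which proves the claims about the limits of its orbit.

If $W^u$ is transversal to $\{\xi=0\}$ at this point, then $W^u$ and its mirror image are graphs $\zeta=g(\xi)$ and $\zeta=g(-\xi)$. Their difference is odd, analytic and, by Step 1, not identically zero. So it changes sign. If $W^u$ is tangent to $\{\xi=0\}$, the two curves are graphs $\xi=\pm g(\zeta)$, and $g$ changes sign by hypothesis. In both cases the curves cross.

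\emph{Step 3: transversal orbits which follow the given one twice.} By Moser's theorem \cite{Mos}, there are analytic coordinates near the origin in which
\[
F(u,s)=\big(L(e)u,\ s/L(e)\big),\qquad e=us,\quad L(0)=\lambda_u.
\]
After changing the signs of $u$ and $s$ if necessary, the given orbit contains points $(u_0,0)$ and $(0,s_0)=F^{N_0}(u_0,0)$, with small $u_0,s_0>0$.

The unstable manifold crosses $\{u=0\}$ at $(0,s_0)$ with some finite order $p$. So it contains an arc $s=S(e)$, $0\le e\le e_1$, where $S$ is analytic in $e^{1/p}$ and $S(0)=s_0$. In particular $eS'(e)\to0$ as $e\to0$. Likewise the stable manifold contains an arc $u=U(e)$ with $U(0)=u_0$ and $eU'(e)\to0$. Take $e_1$ so small that $L\ge L_1>1$ on $[0,e_1]$.

The image of the first arc under $F^N$ meets the second at the zeros of
\[
h_N(e)=\log e+N\log L(e)-\log S(e)-\log U(e).
\]
For such $e$ the intermediate iterates stay in the chart, since $u$ increases and $s$ decreases along them. For large $N$ we have $h_N(0^+)=-\infty$ and $h_N(e_1)>0$. So there is a zero $e_N$, and $e_N=O(L_1^{-N})$. Then $e_Nh_N'(e_N)\to1$, which shows that the intersection is transversal for large $N$.

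The orbit through this intersection follows the given orbit twice, with a delay of $N+N_0$ iterates. Its two tails decay exponentially, uniformly in $N$. The $j$-th point of its passage near the origin has size $O(L_1^{-j}+L_1^{j-N})$. By dominated convergence its sum satisfies
\[
\mathcal A_N(I)=\big(1+e^{i(N+N_0)I}\big)\mathcal A(I)+o(1).
\]
There are infinitely many $N$ with $\cos((N+N_0)I)\ge0$. For all large such $N$ we have $\mathcal A_N(I)\ne0$, so (A3) holds at $I$.\ \rule{0.5em}{0.5em}

\end{document}
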